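\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\OV}{\mathsf{OV}}
\newcommand{\EX}{\mathsf{EX}}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\overlap}{\mathrm{overlap}}
\newcommand{\one}{\mathbf{1}}

\title{Attributed Network Alignment:\\ Critical Windows in Every Feature Dimension}
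\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the recovery of a latent matching between two Gaussian graphs on $n$ vertices with edge correlation $\rho$, whose vertices carry $d$-dimensional Gaussian features with correlation $r$. The thresholds were known to leading order when $d=\omega(\log n)$. We remove every assumption on $d$ and locate the transitions on their own, much finer, scales. For partial recovery, we compute the optimal overlap inside the critical window and find the edge strength at which a continuous transition becomes a jump. For exact recovery, we show that there are two competing obstructions, short cycles and long cycles, and we determine the limiting success probability. The results are new even without features. In that case the optimal overlap jumps from $0$ to $1$ at $n\rho^2=4\log n-4+o(1)$, while exact recovery begins only at $n\rho^2=4\log n-(16\pi^2+o(1))/\log n$.
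\end{abstract}

\noindent\textbf{Keywords:} graph alignment, attributed network, critical window, augmenting cycle

\tableofcontents

\section{Introduction}

To align two networks is to decide which vertex of one corresponds to which vertex of the other. The task arises in de-anonymization, in the comparison of protein networks and in record linkage. There are usually two sources of evidence: the weights on the edges and the attributes of the vertices. Huang, Tian and Yang~\cite{HTY26} and, independently, Yarandi and Ganassali~\cite{YG26} studied how the two combine in the following model.

\begin{definition}[Featured correlated Gaussian Wigner model]
Let $d\ge1$ and $\rho,r\in[0,1)$, and let $\pi^*$ be a uniform permutation of $[n]$. The graph $G_1$ has edge weights $A_{uv}=A_{vu}$ and features $\bm x_u\in\mathbb R^d$. The graph $G_2$ has edge weights $B_{uv}=B_{vu}$ and features $\bm y_u\in\mathbb R^d$. Given $\pi^*$, the pairs $(A_{uv},B_{\pi^*(u)\pi^*(v)})$ for $u<v$ and the pairs $(\bm x_{u,i},\bm y_{\pi^*(u),i})$ for $u\in[n]$, $i\in[d]$ are independent pairs of standard normals. The former have correlation $\rho$ and the latter have correlation $r$.
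\end{definition}

Let $\overlap(\hat\pi,\pi^*)$ be the fraction of vertices on which two permutations agree. We measure partial recovery and exact recovery by
\[
\OV_n=\sup_{\hat\pi}\E\,\overlap(\hat\pi,\pi^*),\qquad \EX_n=\sup_{\hat\pi}\P[\hat\pi=\pi^*],
\]
where $\hat\pi$ ranges over all estimators based on $(G_1,G_2)$. Thus $\OV_n\to1$ means that almost exact recovery is possible, and $\OV_n\to0$ means that no positive fraction can be recovered. Put
\[
\sE=n\log\frac1{1-\rho^2},\qquad \sV=d\log\frac1{1-r^2},\qquad \sigma=r\sqrt d,\qquad s=\frac1{\sqrt{1-r^2}}.
\]
Note that $\sigma^2\le\sV$. For $d=\omega(\log n)$, the results of \cite{HTY26,YG26} place the threshold for partial recovery at $\sE+2\sV=(4+o(1))\log n$ and the threshold for exact recovery at $\sE+\sV=(4+o(1))\log n$. This leaves open both the case $d=O(\log n)$ and the behavior inside the $o(\log n)$ terms.

\subsection{Main Results}

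Throughout, $n\to\infty$ and $d,\rho,r$ are \emph{arbitrary} sequences. We write $\Phi$ for the standard normal distribution function.

\begin{theorem}[Partial Recovery]\label{thm:partial}
Let $\Delta=\sE+2\sV-4\log n+4$.
\begin{enumerate}[label=(\roman*)]
\item If $\Delta/(1+\sigma)\to+\infty$, then $\OV_n\to1$. If $\Delta/(1+\sigma)\to-\infty$, then $\OV_n\to0$.
\item Suppose $\sE/(1+\sigma)\to\infty$. Let $\sw=1+\sigma e^{-\sE/\sigma}$, with $\sw=1$ if $\sigma=0$, and fix $\epsilon>0$. If $\Delta\ge\epsilon\sw$, then $\OV_n\to1$. If $\Delta\le-\epsilon\sw$, then $\OV_n\to0$.
\item Suppose $\sigma\to\infty$, $\sE/(2\sigma)\to\gamma\in[0,\infty)$ and $\Delta/(4\sigma)\to\zeta\in\mathbb R$. If $\zeta\ne0$, then $\OV_n$ converges to the unique solution $m$ of
\begin{equation}\label{eq:fixed}
m=\Phi\big(\zeta+\gamma(m-\tfrac12)\big)
\end{equation}
for which $m-\frac12$ has the sign of $\zeta$. If $\zeta=0$ and $\gamma\le\sqrt{2\pi}$, then $\OV_n\to m=\frac12$.
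\item If $\sE$, $\sigma$ and $\Delta$ are bounded, then $\OV_n$ is bounded away from $0$ and from $1$.
\end{enumerate}
\end{theorem}

Part (i) already gives the threshold $\sE+2\sV=(4+o(1))\log n$ in every dimension. The other parts describe the window around it. The limit in (iii) is continuous in $\zeta$ when $\gamma\le\sqrt{2\pi}$, and it jumps at $\zeta=0$ when $\gamma>\sqrt{2\pi}$. With stronger edges the transition is all-or-nothing, by (ii). Once $\sE\ge\sigma\log(1+\sigma)$ we have $\sw\le2$, so the threshold is then located up to an additive $o(1)$.

Exact recovery is governed by two parameters:
\[
\Gamma=\sE+\sV+\log(1+\sE+\sigma^2)-4\log n,\qquad
\Theta=\Big(\sE+4d\log\frac{1+s}2-4\log n\Big)\log n .
\]

\begin{theorem}[Exact Recovery]\label{thm:exact}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma\to-\infty$, or if $\limsup\Theta<-16\pi^2$, then $\EX_n\to0$.
\item If $\Gamma\to+\infty$ and $\liminf\Theta>-16\pi^2$, then $\EX_n\to1$.
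\item If $\Gamma$ is bounded and $\liminf\Theta>-16\pi^2$, then $\EX_n=e^{-\Lambda}+o(1)$, where $\Lambda\asymp1$ is given in \eqref{eq:Lambda}. If in addition $d\to\infty$, then
\[
\EX_n=\exp\Big(-\frac{e^{-\Gamma/2}}{\sqrt{8\pi}}\Big)+o(1).
\]
\end{enumerate}
\end{theorem}

The parameter $\Gamma$ controls the swaps of two vertices that increase the likelihood, and $\Theta$ controls the long cycles that do so. Neither condition implies the other. With $\theta=(s-1)/(s+1)$,
\[
\Gamma-\frac{\Theta}{\log n}=\log(1+\sE+\sigma^2)-2d\log\frac1{1-\theta^2},
\]
and the subtracted term is asymptotic to $dr^4/8$ when $r\to0$. Hence for $\sV\asymp\log n$, swaps set the threshold when $d\ll\log^2n/\log\log n$, and long cycles set it when $d\gg\log^2n/\log\log n$. Taking $r=0$ in the two theorems gives the following statement on the classical model.

\begin{corollary}[No features]\label{cor:wigner}
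Let $r=0$ and fix $\epsilon>0$.
\begin{itemize}
\item $\OV_n\to1$ if $n\rho^2\ge4\log n-4+\epsilon$, and $\OV_n\to0$ if $n\rho^2\le4\log n-4-\epsilon$.
\item $\EX_n\to1$ if $n\rho^2\ge4\log n-\frac{16\pi^2-\epsilon}{\log n}$, and $\EX_n\to0$ if $n\rho^2\le4\log n-\frac{16\pi^2+\epsilon}{\log n}$.
\end{itemize}
\end{corollary}

So the two thresholds of the Gaussian Wigner model, which agree to leading order, are distinct. Between them almost all vertices can be matched, but not all.

\subsection{Related Work}

\paragraph{Attributed graph alignment}
The closest works are \cite{HTY26,YG26}. The first proves both leading-order possibility results for $d=\omega(\log n)$. Its converse for partial recovery is not sharp in the constant, and its converse for exact recovery loses $4\log d$ and requires $r^2\ge40/d$. The second, also for $d=\omega(\log n)$, proves converses that are sharp to leading order. In particular, it rules out exact recovery when $\frac{n\rho^2}{1-\rho^2}+\frac{dr^2}{1-r^2}\le4\log n-\log\log n-\omega(1)$. Its authors raise the question of smaller dimensions.

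\paragraph{Graphs alone and features alone}
For $r=0$, the constant $4$ is due to Ganassali~\cite{Gan21}, who also obtained the $\log\log n$ term in the converse, and to Wu, Xu and Yu~\cite{WXY22}. For $\rho=0$, thresholds and error rates appear in \cite{DCK19,DCK23,KNW22,WWXY22}. The leading-order all-or-nothing transition for $\rho=0$ is proved in \cite{WYFM26,YG26} in high dimension, and in \cite{WH26} for general Gaussian features. Local limits of the posterior are studied in \cite{FWY26}. The role of long augmenting cycles in planted matching was established in \cite{DWXY23}.

\paragraph{Minimum mean-weight cycles}
Mathieu and Wilson~\cite{MW13} and Ding, Sun and Wilson~\cite{DSW19} found a correction $\pi^2/(2\log^2n)$ to the minimum mean weight of a cycle in a complete graph with independent weights. It comes from a random walk confined to a strip. The constant $16\pi^2$ has the same origin, and we take from these papers the idea of counting only confined cycles.

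\subsection{Our Contribution}

For Theorem~\ref{thm:partial}, we estimate the posterior mass of each possible set of correctly matched vertices, with errors that are uniform in $d$. As in \cite{VM25,YG26,WYFM26}, this mass is compared with the partition function. A change of measure bounds the partition function from below, so no second moment is needed. In the window, the estimate reduces the problem to the ground state of a random-field Curie--Weiss model, which explains \eqref{eq:fixed}.

For Theorem~\ref{thm:exact}, we reduce the quadratic likelihood to a linear assignment problem with dependent weights, and we treat its cycles by transfer operators. Conditioning on one graph to make score differences Gaussian is used in \cite{YG26}. The cycle determinants, including the long-cycle exponent $\log\frac{1+s}2$, go back to \cite{DCK19,KNW22}. The new steps are a confinement estimate and an overlap estimate that tolerate the dependence created by the features.

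Every parameter sequence has a subsequence that is covered by each theorem, apart from three cases that lie exactly on a threshold. These are listed in Section~\ref{sec:disc}.

\section{Information-theoretic Thresholds}

Let $\Q$ be the law under which all observations are independent standard normals. For a correlation $\varrho$, let
\[
\ell_\varrho(a,b)=\frac1{\sqrt{1-\varrho^2}}\exp\Big(\frac{2\varrho ab-\varrho^2(a^2+b^2)}{2(1-\varrho^2)}\Big),
\]
and for vectors take the product over coordinates. The likelihood of $\pi$ relative to $\Q$ and the posterior are
\[
L(\pi)=\prod_{u<v}\ell_\rho(A_{uv},B_{\pi(u)\pi(v)})\prod_u\ell_r(\bm x_u,\bm y_{\pi(u)}),\qquad
\mu(\pi)=\frac{L(\pi)}Z,\qquad Z=\sum_\pi L(\pi).
\]
The maximum likelihood estimator $\hat\pi_{\rm ML}$ attains $\EX_n$. Let $p_u=\mu\{\pi:\pi(u)=\pi^*(u)\}$. A sample from $\mu$ has expected overlap $\frac1n\sum_u\E p_u$. Conditioning on the observations shows that, for every estimator and every $\epsilon>0$,
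\begin{equation}\label{eq:bayes}
\P[\hat\pi(u)=\pi^*(u),\ p_u\le\epsilon]\le\epsilon,\qquad \P[\hat\pi=\pi^*,\ \mu(\pi^*)\le\epsilon]\le\epsilon .
\end{equation}
By symmetry, we set $\pi^*=\id$ when studying $L$ and $\mu$. Adding independent noise to $G_2$ lowers $\rho$ or $r$, so $\OV_n$ and $\EX_n$ are nondecreasing in both. We write $a\lesssim b$ for $a=O(b)$, and we pass to subsequences freely.

\subsection{Possibility Results}

We first show that distant permutations carry little likelihood.

\begin{proposition}\label{prop:all}
Suppose $\sE+2\sV\le9\log n$. Suppose also that either $\Delta/(1+\sigma)\to\infty$, or $\sE/(1+\sigma)\to\infty$ and $\Delta\ge\epsilon\sw$. Then for every $\delta>0$, in probability,
\[
\sum_{\pi:\ \overlap(\pi,\id)\le1-\delta}\frac{L(\pi)}{L(\id)}\to0 .
\]
\end{proposition}

Let $\cA_K$ be the event that $L(C)\ge L(\id)$ for some cycle $C$ of length between $2$ and $K$, viewed as a permutation that fixes all other vertices. On $\cA_K$ the maximum likelihood estimator fails almost surely. Above the long-cycle threshold, this is essentially the only way it can fail.

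\begin{proposition}\label{prop:exact}
Suppose $\Gamma$ is bounded below, $\sE+\sV\le4\log n+\log\log n$ and $\liminf\Theta>-16\pi^2$. Then $\P[\cA_K]\lesssim e^{-\Gamma/2}+o(1)$ for each fixed $K$, and
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\P[\hat\pi_{\rm ML}\ne\id,\ \cA_K^c]=0 .
\]
\end{proposition}

The constant $16\pi^2$ can be understood as follows; this paragraph is only a guide to the proof. The expected number of improving cycles of length $k$ grows like $e^{ck}$, where $c=-\Theta/(4\log n)$. Along such a cycle, the log-likelihood moves like a random walk with step variance $8\log n$. No path climbs by much more than $\log n$, so the walk must stay in a strip of that width. This costs $\pi^2\cdot8\log n/(2\log^2n)=4\pi^2/\log n$ per step in the exponent. The transition occurs where this cost equals $c$.

\subsection{Impossibility Results}

\begin{proposition}[Impossibility result, partial recovery]\label{prop:nothing}
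Suppose that either $\Delta/(1+\sigma)\to-\infty$, or $\sE/(1+\sigma)\to\infty$ and $\Delta\le-\epsilon\sw$. Then for every $\delta>0$, $\mu\{\pi:\overlap(\pi,\id)\ge\delta\}\to0$ in probability.
\end{proposition}

To count short cycles, define
\[
s_\varrho(\lambda)=\sqrt{1+\frac{\lambda\varrho^2}{1-\varrho^2}},\qquad
b_k(\varrho,\lambda)=\Big[\Big(\frac{s_\varrho(\lambda)+1}2\Big)^k-\Big(\frac{s_\varrho(\lambda)-1}2\Big)^k\Big]^{-1},
\]
\begin{equation}\label{eq:Lambda}
\Lambda_k=\frac{n!}{(n-k)!\,k\pi}\int_0^\infty\frac{b_k(\rho,1+x^2)^{n-k}\,b_k(r,1+x^2)^d}{1+x^2}\,dx,\qquad
\Lambda=\sum_{2\le k\le\log n}\Lambda_k .
\end{equation}

\begin{proposition}[Impossibility result, short cycles]\label{prop:short}
Suppose $\Gamma$ is bounded. Then $\P[\cA_2^c]=e^{-\Lambda_2}+o(1)$, and $\Lambda_2\asymp e^{-\Gamma/2}$ with universal constants. If also $\liminf\Theta>-16\pi^2$, then $\Lambda_k\lesssim k^{-3/2}$ uniformly for $k\le\log n$, and for each fixed $K$,
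\[
\P[\cA_K^c]=\exp\Big(-\sum_{k=2}^K\Lambda_k\Big)+o(1).
\]
If moreover $d\to\infty$, then $\Lambda=e^{-\Gamma/2}/\sqrt{8\pi}+o(1)$.
\end{proposition}

\begin{proposition}[Impossibility result, long cycles]\label{prop:long}
Suppose $\Gamma$ is bounded below and $\Theta=-16\pi^2-4\epsilon$ for a constant $\epsilon>0$. Then $\mu(\id)\to0$ in probability.
\end{proposition}

\subsection{The Overlap Inside the Window}

In the window of Theorem~\ref{thm:partial}(iii), the vertices split into two classes. Those whose features agree well enough are identified, and almost all the others are lost.

\begin{proposition}\label{prop:window}
In the setting of Theorem~\ref{thm:partial}(iii), let
\[
g_u=\frac{\log\ell_r(\bm x_u,\bm y_u)-\sV/2}{\sigma},\qquad F^*=\{u:g_u>-\Phi^{-1}(m)\}.
\]
Then $|F^*|/n\to m$ and $\frac1n\sum_u|p_u-\one\{u\in F^*\}|\to0$ in probability.
\end{proposition}

\section{Discussions and Future Directions}\label{sec:disc}

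The leading-order thresholds of the model hold in every dimension, but the mechanisms behind them change with the parameters. The following questions are not answered here.
\begin{itemize}
\item \emph{Behavior on a threshold.} We do not treat the case $\Delta=o(\sw)$ in Theorem~\ref{thm:partial}(ii), the case $\zeta=0$ with $\gamma>\sqrt{2\pi}$ in Theorem~\ref{thm:partial}(iii), or the case $\Theta\to-16\pi^2$ with $\Gamma$ bounded below in Theorem~\ref{thm:exact}.
\item \emph{Bounded dimension with weak edges.} Theorem~\ref{thm:partial}(iv) does not give the limit of $\OV_n$.
\item \emph{Efficient algorithms.} Our estimators are the maximum likelihood estimator and a posterior sample. We make no claim about polynomial-time recovery.
\end{itemize}

\appendix

\section{Proof of Theorems}

\subsection{Proof of Theorem~\ref{thm:partial}}

If $\sE+2\sV>9\log n$, lower $\rho$ and $r$ until equality holds. The new parameters satisfy $\Delta/(1+\sigma)\to\infty$. So we may assume $\sE+2\sV\le9\log n$. The positive statements in (i) and (ii) follow from Proposition~\ref{prop:all}, using a posterior sample. In the negative cases, Proposition~\ref{prop:nothing} gives $\frac1n\sum_u\E p_u\to0$, and \eqref{eq:bayes} gives $\OV_n\to0$.

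In (iii), Proposition~\ref{prop:window} shows that a posterior sample has expected overlap $m+o(1)$. It also gives, by \eqref{eq:bayes}, $\OV_n\le\epsilon+\frac1n\sum_u\P[p_u>\epsilon]=\epsilon+m+o(1)$ for every $\epsilon\in(0,1)$.

In (iv) we have $\sV=2\log n+O(1)$ while $dr^2$ is bounded. Hence $r\to1$, $d$ is bounded and $\sqrt{1-r^2}\asymp n^{-1/d}$. The ball of radius $\sqrt{1-r^2}$ around $r\bm x_u$ contains $\bm y_{\pi^*(u)}$ with probability bounded below. Independently, it contains each other $\bm y_v$ with probability $O(1/n)$. So $\pi^*(u)$ can be guessed with probability at least some constant $\kappa>0$. Therefore $\E p_u=\E\sum_v\mu\{\pi(u)=v\}^2\ge\kappa^2$, and $\OV_n\ge\kappa^2$.

For the upper bound, cut $[0,1]^d$ into $\asymp n$ cubes of side $\asymp n^{-1/d}$. In each cube that contains at least two of the $\bm x_u$, select a pair $\{u,v\}$, using only these features. The expected number of pairs is $\Omega(n)$. For a selected pair, condition on $G_1$ and on $\pi^*$ outside $\{u,v\}$. Two equally likely Gaussian laws of $G_2$ remain, at squared Mahalanobis distance
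\[
a=\frac{2r^2}{1-r^2}\|\bm x_u-\bm x_v\|^2+\frac{2\rho^2}{1-\rho^2}\sum_{w\ne u,v}(A_{uw}-A_{vw})^2 .
\]
Any estimator then mismatches $u$ with probability at least $\Phi(-\sqrt a/2)$. Given the features of $G_1$, the mean of $a$ is $O(1)$. So the expected number of errors is $\Omega(n)$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}

(i) Suppose $\Gamma\to-\infty$. Fix $M$ and raise $\rho$ until $\Gamma=-M$. Proposition~\ref{prop:short} gives $\limsup\EX_n\le\exp(-\kappa e^{M/2})$ with a universal $\kappa>0$. Now let $M\to\infty$. Suppose instead that $\Theta\le-16\pi^2-4\epsilon$, and raise $\rho$ until equality holds. Along a subsequence, either $\Gamma\to-\infty$, or Proposition~\ref{prop:long} and \eqref{eq:bayes} apply.

(ii) If $\sE+\sV>4\log n+\log\log n$, lower $\rho$ and $r$ until equality holds. Then $\Gamma\to\infty$, and $\Theta\ge0$ because $\frac{1+s}2\ge\sqrt s$. So Proposition~\ref{prop:exact} applies in all cases and gives $\EX_n\to1$.

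(iii) Combine Propositions~\ref{prop:exact} and~\ref{prop:short}, and let $K\to\infty$ after $n\to\infty$. \qed

\section{Proof of Propositions}

\subsection{Estimates on the posterior}

For $F\subseteq[n]$, let $Z_F$ be the sum of $L(\pi)$ over all $\pi$ whose set of fixed points is exactly $F$, and let
\[
L_F=\prod_{\{u,v\}\subseteq F}\ell_\rho(A_{uv},B_{uv})\prod_{u\in F}\ell_r(\bm x_u,\bm y_u).
\]
Write $t=|F|/n$, $\bar t=\min(t,1-t)$ and $\varepsilon_n=n^{-1/2}\log n$. Put
\[
\ent(t)=\bar t\log\frac e{\bar t},\qquad \err(t)=(\sqrt{\sE}+\sigma)\,\bar t\sqrt{\log\frac e{\bar t}}+\ent(t),
\]
both equal to $0$ when $\bar t=0$. Note that $\binom n{tn}\le e^{n\,\ent(t)}$.

\begin{lemma}\label{lem:post}
Suppose $\sE+2\sV\le9\log n$, and fix $M>1$. With probability at least $1-1/M-o(1)$, the following hold for all $F$.
\begin{enumerate}[label=(\alph*)]
\item $Z\ge n!/n$ and $Z\ge L_F\,(n-|F|)!\,e^{-n}$.
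\item $\frac1n\log L_F=\frac{t^2\sE}4+\frac{t\sV}2+O(\err(t)+\varepsilon_n)$, and also
\[
\frac1n\log L_F=\frac{t^2\sE}4+\frac1n\sum_{u\in F}\log\ell_r(\bm x_u,\bm y_u)+O(1+\sqrt{\sE}).
\]
\item $\frac1n\log(Z_F/L_F)\le(1-t)(\log n-1)+\mathsf p(t)+2\,\ent(t)+\varepsilon_n$, where $\mathsf p(t)=(1-t)\log(eM)$. If $(\log n-\sV/2)/(1+\sigma)\to\infty$, then for each fixed $\eta>0$ one may instead take $\mathsf p(t)=\eta+K_\eta t$, where $K_\eta$ is a constant.
\end{enumerate}
\end{lemma}

On this event, (b) and (c) give
\begin{align}
\frac1n\log\sum_{|F|=tn}Z_F&\le\log n-1+\frac{t\Delta}4-\frac{t(1-t)\sE}4+\mathsf p(t)+O(\err(t)+\varepsilon_n),\label{eq:upper}\\
\frac1n\log L(\id)&=\log n-1+\frac\Delta4+O(\varepsilon_n).\label{eq:truth}
\end{align}
For each constant $K$ there is $\beta_n$, independent of $t$, such that
\begin{equation}\label{eq:absorb}
K\,\err(t)\le\frac{t(1-t)\sE}8+\beta_n,\qquad \beta_n=O(1+\sigma),\qquad \beta_n=o(\sw)\ \text{ if }\ \frac{\sE}{1+\sigma}\to\infty .
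\end{equation}
To see this, write $\bar t=e^{1-x}$ and use $K\sqrt{\sE x}\le\sE/48+O(x)$. Since $t(1-t)\ge\bar t/2$, there is a constant $K'$ with
\[
K\,\err(t)-\frac{t(1-t)\sE}8\le e^{1-x}\Big(K'x-\frac{\sE}{48}\Big)+e^{1-x}\Big(K\sigma\sqrt x-\frac{\sE}{48}\Big).
\]
The two terms are always at most $O(1)$ and $O(\sigma)$. The first is positive only if $x\gtrsim\sE$, and the second only if $x\gtrsim\sE^2/\sigma^2$. If $\sE/(1+\sigma)\to\infty$, they are therefore at most $o(1)$ and $o(\sigma e^{-\sE/\sigma})$.

In the proofs that use Lemma~\ref{lem:post}, we let $M\to\infty$ at the end.

\subsection{Proof of Proposition~\ref{prop:all}}

For $t\le1-\delta$, \eqref{eq:upper}--\eqref{eq:absorb} give
\[
\frac1n\log\sum_{|F|=tn}\frac{Z_F}{L(\id)}\le-\frac{\delta\Delta}4-\frac{\delta t\sE}8+\mathsf p(t)+\beta_n+o(1).
\]
If $\Delta\to\infty$, use the first choice of $\mathsf p$. Under either hypothesis $\beta_n=o(\Delta)$, so the bound tends to $-\infty$. Otherwise we may assume that $\Delta$ is bounded and that the second hypothesis holds. Then $\log n-\sV/2=\sE/4+O(1)$, so the second choice of $\mathsf p$ is available. Take $\eta=\delta\epsilon/8$. For large $n$ we have $K_\eta t\le\delta t\sE/8$, and the bound is at most $-\delta\epsilon/16$. Summing over the at most $n+1$ values of $t$ finishes the proof. \qed

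\subsection{Proof of Proposition~\ref{prop:nothing}}

Here $\Delta<0$, so Lemma~\ref{lem:post} applies. For $t\ge\delta$, the bound $Z\ge n!/n$ together with \eqref{eq:upper} and \eqref{eq:absorb} gives
\[
\frac1n\log\sum_{|F|=tn}\frac{Z_F}Z\le\frac{\delta\Delta}4+(1-t)\Big(\log(eM)-\frac{\delta\sE}8\Big)+\beta_n+o(1).
\]
Under the first hypothesis this tends to $-\infty$. Under the second it is at most $-\delta\epsilon/8$ for large $n$. Sum over $t$. \qed

\subsection{Proof of Proposition~\ref{prop:window}}

Since $\Delta=O(\sqrt{\sV})$, Lemma~\ref{lem:post} applies. Put $\Psi_n(F)=\frac1n\sum_{u\in F}g_u+\zeta t-\frac\gamma2t(1-t)$. As $\sqrt{\sE}=o(\sigma)$, part (b) gives
\[
\tfrac1n\log L_F+(1-t)\log n=\log n+\sigma\Psi_n(F)+o(\sigma)
\]
uniformly in $F$. Parts (a) and (c) then give $\frac1n\log(Z_F/Z)\le\sigma(\Psi_n(F)-\max\Psi_n)+o(\sigma)$. There are only $2^n$ sets $F$. So $\mu$ concentrates on permutations whose set of fixed points $F$ satisfies $\Psi_n(F)\ge\max\Psi_n-o(1)$.

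The $g_u$ are i.i.d. By \eqref{eq:chisq} below, each is a standardized sum of $d\ge\sigma^2\to\infty$ independent variables with a fixed law. Their empirical law therefore converges to $N(0,1)$ in probability, with bounded second moment. Hence $|F^*|/n\to m$, and uniformly in $t$,
\[
\max_{|F|=tn}\Psi_n(F)=\Psi(t)+o(1),\qquad \Psi(t)=\Phi'(\Phi^{-1}(t))+\zeta t-\frac\gamma2t(1-t).
\]
We have $\Psi(t)-\Psi(1-t)=\zeta(2t-1)$ and $\Psi'(t)=\zeta+\gamma(t-\frac12)-\Phi^{-1}(t)$. On $[\frac12,1)$, the function $\Psi'$ is strictly concave, starts at $\zeta$ with slope $\gamma-\sqrt{2\pi}$, and tends to $-\infty$. If $\zeta>0$, it has exactly one zero $m$ there, and $m$ is the unique maximizer of $\Psi$. The case $\zeta<0$ is symmetric. If $\zeta=0$ and $\gamma\le\sqrt{2\pi}$, the unique maximizer is $\frac12$.

A near-maximizer $F$ of $\Psi_n$ thus has $t=m+o(1)$. Comparing it with $F^*$ gives
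\[
\frac1n\sum_{u\in F\triangle F^*}|g_u+\Phi^{-1}(m)|=\Psi_n(F^*)-\Psi_n(F)+o(1)\le o(1).
\]
The limiting law of the $g_u$ has no atom, so $|F\triangle F^*|=o(n)$. Averaging over $\mu$ proves the proposition. \qed

\subsection{Estimates on cycles}

The hypotheses of Propositions~\ref{prop:exact}, \ref{prop:short} and~\ref{prop:long} each imply
\begin{equation}\tag{S}\label{S}
\sE+\sV=4\log n+O(\log\log n),\qquad \Gamma\ \text{is bounded below}.
\end{equation}
For Proposition~\ref{prop:long}, use $\frac{1+s}2\ge\sqrt s$. We assume \eqref{S} in this subsection. Put
\[
\cI=n\rho^2+\sigma^2,\qquad c=-\frac{\Theta}{4\log n},\qquad f_k=e^{ck}(1-\theta^k)^{-d},\qquad N=\lfloor\log^3n\rfloor .
\]
Then $\rho^2\lesssim(\log n)/n$ and $\frac12\le\cI\lesssim\log n$. Since $1-\theta^2=4s/(1+s)^2$,
\begin{equation}\label{eq:fk}
f_2=e^{-\Gamma/2}\sqrt{1+\sE+\sigma^2}\lesssim\sqrt{\log n},\qquad f_k\le f_2\,e^{c(k-2)} .
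\end{equation}

\paragraph{Linearization}
For $u,v\in[n]$, let
\[
W_{uv}=\log\ell_r(\bm x_u,\bm y_v)+\sum_{w\ne u,v}\log\ell_\rho(A_{uw},B_{vw}).
\]
A \emph{path} with $k\ge0$ steps is a sequence $v_0,\dots,v_k$ of distinct vertices. A \emph{cycle} of length $k\ge2$ is the same, except that $v_k=v_0$; it is identified with the permutation $v_{j-1}\mapsto v_j$. In both cases set
\[
\xi_j=W_{v_{j-1}v_j}-W_{v_jv_j},\qquad h_j=\xi_1+\dots+\xi_j,\qquad \bar h_j=h_j+W_{v_jv_j}.
\]
The \emph{gain} of a cycle $C$ is $D_C=h_k$. The \emph{rise} of a path is $\sum_{j=1}^kW_{v_{j-1}v_j}-\sum_{j=0}^kW_{v_jv_j}$. Thus the subpath from $v_i$ to $v_j$ has rise $h_j-\bar h_i$.

\begin{lemma}\label{lem:linear}
With high probability, every $\pi$ that moves $k\le n/\log^{10}n$ vertices satisfies
\[
\Big|\log\frac{L(\pi)}{L(\id)}-\sum_{C\text{ cycle of }\pi}D_C\Big|\le\frac k{\log^3n}.
\]
\end{lemma}

\paragraph{Decoupling}
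For a set $S$ with $|S|\le2N$ and $u,v\in S$, let $W^S_{uv}$ be $W_{uv}$ without the terms $w\in S$. A superscript $S$ marks quantities computed from $W^S$. By default, $S$ is the vertex set of the path or cycle at hand.

Outside an event of probability at most $e^{-\log^5n}$, all edge weights are at most $\log^3n$ in absolute value. Then $|W_{uv}-W_{uv}^S|\le n^{-2/5}$, so heights, gains and rises change by at most $n^{-1/3}$. We only ever sum over $e^{O(\log^4n)}$ paths, cycles or pairs of cycles. The exceptional event therefore contributes $o(1)$ to each such sum, and we ignore it.

For $u\in S$, let $\bm z_u=(\bm x_u,(A_{uw})_{w\notin S})$ and $\bm z'_u=(\bm y_u,(B_{uw})_{w\notin S})$. These pairs are i.i.d. Each has $d$ coordinates with correlation $r$ and $n-|S|$ coordinates with correlation $\rho$. Let $\varrho_i$ be the correlation of coordinate $i$, and let $\ell$ be the product of the $\ell_{\varrho_i}$. Then $W^S_{uv}=\log\ell(\bm z_u,\bm z'_v)$. Put
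\[
a(\bm z,\tilde{\bm z})=\sum_i\frac{\varrho_i^2}{1-\varrho_i^2}(z_i-\tilde z_i)^2,\qquad a_j=a(\bm z_{v_{j-1}},\bm z_{v_j}).
\]
Given all the $\bm z_u$, the steps $\xi_j^S$ are independent with laws $N(-a_j/2,a_j)$. Weighting the law of $\bm z'_{v_j}$ by $e^{\xi^S_j/2}$ gives $e^{-a_j/8}$ times a probability law, under which $\xi_j^S\sim N(0,a_j)$. We call this the \emph{tilted law}.

On $L^2$ of the standard Gaussian measure, let $J$ have kernel $\ell^{1/2}$ and let $T_\lambda$ have kernel $e^{-\lambda a/8}$. Both are self-adjoint, $T_\lambda$ is positive semidefinite, and $J^2=T_1$. For a cycle of length $k$, diagonalizing its Laplacian gives
\begin{equation}\label{eq:trace}
\E e^{-\lambda\sum_ja_j/8}=\tr T_\lambda^k=\prod_i\prod_{j=1}^k\Big(1+\frac{\lambda\varrho_i^2}{1-\varrho_i^2}\sin^2\frac{\pi j}k\Big)^{-1/2}=\prod_ib_k(\varrho_i,\lambda).
\end{equation}
The last step uses $1+(x^2-1)\sin^2\alpha=|\frac{x+1}2-\frac{x-1}2e^{2\mathrm i\alpha}|^2$. Letting $k\to\infty$ gives $\|T_\lambda\|=\prod_i2/(1+s_{\varrho_i}(\lambda))$. Also $\E e^{D^S_C/2}=\tr T_1^k$.

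\begin{lemma}\label{lem:short}
The following hold uniformly for $2\le k\le N$.
\begin{enumerate}[label=(\alph*)]
\item $n\|T_1\|=e^{c+O(n^{-1/2})}$ and $n^k\tr T_1^k=(1+o(1))f_k$, uniformly in $S$.
\item $\Lambda_k$ is the expected number of cycles of length $k$ with $D_C^S\ge0$, and $\Lambda_k\lesssim f_kk^{-3/2}\cI^{-1/2}$. Moreover $\Lambda_2\asymp e^{-\Gamma/2}$, and $\Lambda_2\sim e^{-\Gamma/2}/\sqrt{8\pi}$ if $\cI\to\infty$.
\item $\P[|D_C^S|\le\epsilon]\lesssim\sqrt\epsilon\,n^{-k}f_k$ for cycles of length $k$ and $0<\epsilon\le1$.
\end{enumerate}
\end{lemma}

Suppose $c\le O(1/\log n)$ and fix $M\ge1$. By \eqref{eq:fk} and Lemma~\ref{lem:short}, with constants depending on $M$,
\begin{gather}
\Lambda_k\lesssim e^{-\Gamma/2}k^{-3/2}\qquad(k\le M\log n),\label{eq:tail}\\
\E\,\#\big\{C:\ |C|\le M\log n,\ |D_C^S|\le3M\log^{-2}n\big\}\lesssim\frac{\log\log n}{\sqrt{\log n}}=o(1).\label{eq:ties}
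\end{gather}
For cycles of length $2$, no condition on $c$ is needed. By \eqref{eq:ties} and Lemma~\ref{lem:linear}, $\cA_K$ coincides, up to probability $o(1)$, with the event that $D_C^S\ge0$ for some cycle of length at most $K$.

\paragraph{Confinement}
Long cycles matter only under the condition
\begin{equation}\tag{R}\label{R}
\eqref{S}\ \text{holds},\qquad -O(1)\le c\le O(1/\log n).
\end{equation}
By \eqref{eq:fk}, this gives $(1-\theta^2)^{-d}\lesssim\sqrt{\log n}$. The functions $-\log(1-\theta^2)$ and $-\log(1-r^4)$ are comparable on $0<r<1$, and $-\log(1-r^2)-r^2\lesssim-\log(1-r^4)$. So \eqref{R} implies
\begin{equation}\label{eq:R}
d\log\frac1{1-r^4}=O(\log\log n),\qquad \cI=4\log n+O(\log\log n).
\end{equation}

\begin{lemma}\label{lem:edge}
Assume \eqref{R}.
\begin{enumerate}[label=(\alph*)]
\item Put independent standard Gaussian vectors on the vertices of a bipartite graph. For an edge $e$, let $\ell_e$ be $\ell$ evaluated at its two ends. For exponents $t_e\ge0$ whose sum at each vertex is at most $\frac32$, let $\mathcal M(t)=\E\prod_e\ell_e^{t_e}$. If two such systems $t,t'$ differ only at $e$, then
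\[
\log\frac{\mathcal M(t')}{\mathcal M(t)}=\frac{\cI}2\Big[\big(t'_e-\tfrac12\big)^2-\big(t_e-\tfrac12\big)^2\Big]+O(\log\log n).
\]
\item Fix $0<\eta\le1$. Let $W^S$ be any of the $2k$ weights of a cycle $C$ of length $k\le N$. For large $n$,
\[
\E\big[e^{D_C^S/2}\one\{|W^S|>\tfrac\eta2\log n\}\big]\le n^{-\eta^2/40}\tr T_1^k .
\]
\item Fix $\alpha>0$ and let $\omega=\pi/(\alpha\log n)$. Then
\[
n\|T_{1+4\omega^2}\|=\exp\Big(c-\frac{4\pi^2+o(1)}{\alpha^2\log n}\Big),\qquad
\tr T^k_{1+4\omega^2}\le2\|T_{1+4\omega^2}\|^k\quad(k\ge\log n).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:confine}
Assume \eqref{R}. Fix $0<\eta<1$ and let $\omega=\pi/((1+6\eta)\log n)$. There is a kernel $\hat T=T_{1+4\omega^2}+U$, with $U\ge0$ and $\|U\|_{\rm HS}\le n^{-1-\eta^2/100}$, such that for every path or cycle in $S$ with $k$ steps and every real $y$,
\[
\E\Big[e^{h^S_k/2}\,\one\big\{h^S_j\le y+(1+2\eta)\log n\text{ and }\bar h^S_j\ge y\text{ for }1\le j\le k\big\}\,\Big|\,(\bm z_u)\Big]\lesssim\prod_{j=1}^k\hat T(\bm z_{v_{j-1}},\bm z_{v_j}).
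\]
The implied constant depends only on $\eta$.
\end{lemma}

\paragraph{Poisson approximation}
Let $\chi(x)=\min(1,\max(x,0))$, and let $R_C$ be the largest rise of a path along $C$. Take a set $\mathcal K\subseteq[2,\log^{3/2}n+1]$ of lengths, a number $\tau\in[-1,1]$ and a height $H$. Given the observations, \emph{mark} the cycles with length in $\mathcal K$ independently, with probabilities
\[
\phi_C=\chi\big((D_C-\tau)\log^2n\big)\,\chi(H-R_C).
\]

\begin{lemma}\label{lem:poisson}
Suppose that either \emph{(a)} $\mathcal K=\{2\}$ and $H=\infty$, or \emph{(b)} \eqref{R} holds and $H=(1-\eta)\log n$ for a fixed $\eta\in(0,1)$. Then the number of marked cycles is within total variation distance $o(1)$ of a Poisson variable with mean $\nu=\sum_C\E\phi_C$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:exact}}

The hypothesis on $\Theta$ says that $\limsup c\log n<4\pi^2$. The bound on $\P[\cA_K]$ follows from \eqref{eq:tail} and the remark after \eqref{eq:ties}.

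\paragraph{Step 1: distant permutations}
Since $s\ge\frac{1+s}2$, we have $\Delta\ge4+\Theta/\log n\ge3$. If $\sE\ge\log n$, then $\sE/(1+\sigma)\to\infty$ and $\sw\to1$. Otherwise $\Delta\ge\log n$ by \eqref{S}. In both cases Proposition~\ref{prop:all} excludes permutations with overlap at most $\frac12$.

For $\frac12\le t\le1-\log^{-10}n$, \eqref{eq:upper} and \eqref{eq:truth} give
\[
\frac1n\log\sum_{|F|=tn}\frac{Z_F}{L(\id)}\le-(1-t)\Big[\frac\Delta4+\frac{\sE}8-O\big(\sqrt{\log n\log\log n}\big)\Big]+O(\varepsilon_n).
\]
Here $\frac\Delta4+\frac{\sE}8\ge\frac38(\sE+\sV)-\log n\ge\frac13\log n$. So with high probability, $\hat\pi_{\rm ML}$ moves at most $n/\log^{10}n$ vertices.

Call a cycle \emph{bad} if $D_C\ge-|C|\log^{-3}n$. By Lemma~\ref{lem:linear}, with high probability $\hat\pi_{\rm ML}\ne\id$ only if some cycle is bad.

\paragraph{Step 2: reduction to witnesses}
Fix $M\ge1$. By \eqref{eq:tail} and \eqref{eq:ties}, the probability that $\cA_K^c$ occurs and some cycle of length at most $M\log n$ is bad is $O_M(K^{-1/2})+o(1)$. It remains to show that longer bad cycles exist with a probability that tends to $0$ as $n\to\infty$ and then $M\to\infty$.

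Consider a bad cycle of length greater than $N$. The numbers $\xi_j+\log^{-3}n$ have a nonnegative sum around it. Hence there is a vertex such that all sums of consecutive terms ending there, over at most one turn, are nonnegative. So the cycle contains a path with $N$ steps such that $h_N\ge h_j-1$ for $0\le j\le N$.

A \emph{witness} is either such a path, or a bad cycle with length between $M\log n$ and $N$, started at its smallest vertex. A witness with $k$ steps has $h_k\ge-1$. If $c\le-1$, Markov's inequality, Lemma~\ref{lem:short}(a) and \eqref{eq:fk} bound the expected number of witnesses by a constant times
\[
\sum_{k\ge M\log n}f_k+n^{N+1}\|T_1\|^N=o(1).
\]
So we may assume \eqref{R}. By Lemma~\ref{lem:edge}(c), we can fix $\eta>0$ so small that, in Lemma~\ref{lem:confine},
\begin{equation}\label{eq:contract}
n\big(\|T_{1+4\omega^2}\|+\|U\|_{\rm HS}\big)\le e^{-\eta/\log n}.
\end{equation}
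Let $H=(1+\eta)\log n$.

\paragraph{Step 3: no path with at most $N$ steps has rise greater than $H$}
If such a path exists, there is one whose proper subpaths all have rise at most $H$. Let it have $k$ steps. For $1\le j\le k-1$,
\[
h_j\le W_{v_0v_0}+H,\qquad \bar h_j\ge h_k-H>W_{v_0v_0}.
\]
So its first $k-1$ steps satisfy the constraints of Lemma~\ref{lem:confine} with $y=W^S_{v_0v_0}-1$. Given the $\bm z_u$, this $y$ is independent of the steps. Bound the indicator that the rise exceeds $H$ by $\exp((h_k^S-W^S_{v_0v_0}-H+1)/2)$, and note that $\E[e^{-W^S_{v_0v_0}/2}\mid\bm z_{v_0}]=(J1)(\bm z_{v_0})$. For $k\ge1$, the expected number of these paths is at most a constant times
\[
n^{k+1}e^{-H/2}\langle J1,\hat T^{k-1}T_11\rangle\le n^{k+1}e^{-H/2}\|T_1\|^{3/2}\|\hat T\|^{k-1}\lesssim n^{-\eta/2}.
\]
For $k=0$, the bound $ne^{-H/2}\|J\|$ has the same order. Summing over $k\le N$ gives $o(1)$.

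\paragraph{Step 4: counting witnesses}
For $u\ne v$ we have $\E e^{W_{uv}}=1$. So with high probability $W_{uv}\le3\log n$ for all $u\ne v$. Work on this event and on the event of Step 3. Every witness then satisfies
\[
\max_{1\le j\le k}h_j-\min_{1\le i\le k}\bar h_i\le H+1.
\]
For a path, this follows from $h_j\le h_k+1$ and $\bar h_i\ge h_k-H$. For a cycle, follow it from $v_i$ to $v_j$. This path has rise $h_j-\bar h_i$ if $i\le j$, and rise $h_k+h_j-\bar h_i$ otherwise, where $h_k\ge-1$.

Since $\bar h_1=W_{v_0v_1}$, we also have $-1\le\max_jh_j\le H+1+3\log n$. Hence the witness satisfies the constraints of Lemma~\ref{lem:confine} for one of $O(1)$ fixed values of $y$, taken from a grid of spacing $\frac\eta2\log n$.

H\"older's inequality for Schatten norms and Lemma~\ref{lem:edge}(c) give, for $k\ge\log n$,
\[
\tr\hat T^k\le\big((\tr T_{1+4\omega^2}^k)^{1/k}+\|U\|_{\rm HS}\big)^k\le2\big(\|T_{1+4\omega^2}\|+\|U\|_{\rm HS}\big)^k .
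\]
By $h_k\ge-1$, Lemma~\ref{lem:confine} and \eqref{eq:contract}, the expected number of these witnesses is at most a constant, independent of $M$, times
\[
\sum_{k\ge M\log n}\frac{e^{-\eta k/\log n}}k+ne^{-\eta N/\log n}\lesssim\frac{e^{-\eta M}}{\eta M}+o(1).
\]
This tends to $0$ as required. \qed

\subsection{Proof of Proposition~\ref{prop:short}}

The bounds on $\Lambda_k$ are Lemma~\ref{lem:short}(b) and \eqref{eq:tail}. Take $\tau=0$. In case (a) of Lemma~\ref{lem:poisson}, we have $\phi_C=\one\{D_C^S\ge0\}$ except for the cycles counted in \eqref{eq:ties}. Hence $\nu=\Lambda_2+o(1)$ and $\P[\cA_2^c]=e^{-\Lambda_2}+o(1)$.

Now let $\liminf\Theta>-16\pi^2$ and fix $K$. If $c\to-\infty$, then $\Lambda_k\to0$ for $3\le k\le K$ by \eqref{eq:fk}, and the claim reduces to $K=2$. Otherwise we may assume \eqref{R}. Use case (b) with $\mathcal K=\{2,\dots,K\}$ and $H=\frac12\log n$. Again $\phi_C=\one\{D_C^S\ge0\}$, unless $C$ is counted in \eqref{eq:ties}, or $D_C^S\ge0$ and some weight of $C$ exceeds $(\log n)/(8K)$ in absolute value. By Lemma~\ref{lem:edge}(b), the expected number of exceptions of the second kind is $n^{-\Omega(1)}$. The formula for $\P[\cA_K^c]$ follows.

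Finally let $d\to\infty$. If $\cI$ were bounded, then $\sE$ would be bounded and $r\to0$, so $\sV$ would be bounded too. This contradicts \eqref{S}. So $\cI\to\infty$ and $f_2\to\infty$. As $c\le o(1)$, we get $(1-\theta^2)^{-d}\to\infty$, and hence $d\theta^2\to\infty$. Since $\frac{1-\theta^3}{1-\theta^2}\ge1+\frac{\theta^2}2$, it follows that $f_k=o(f_2)$ uniformly for $3\le k\le\log n$. Lemma~\ref{lem:short}(b) now gives $\Lambda=\Lambda_2+o(1)=e^{-\Gamma/2}/\sqrt{8\pi}+o(1)$. \qed

\subsection{Proof of Proposition~\ref{prop:long}}

Here $c=(4\pi^2+\epsilon)/\log n$, so \eqref{R} holds. Fix $\eta>0$ so small that $\alpha=1-3\eta$ is positive and satisfies $4\pi^2/\alpha^2<4\pi^2+\epsilon/2$. Use Lemma~\ref{lem:poisson}(b) with $\tau=-1$ and the single length $k=\lceil\log^{3/2}n\rceil$. By Lemma~\ref{lem:linear}, with high probability every marked cycle has $L(C)\ge e^{-2}L(\id)$. So it suffices to show that $\nu\to\infty$.

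Let $\mathcal D$ be the event that $|h_j^S|<\frac\alpha2\log n$ for all $j$ and $|h_k^S|\le\frac12$. If $\mathcal D$ occurs and $|W^S_{vv}|\le\eta\log n$ for all $v\in C$, then $R_C\le(1-2\eta)\log n+1$, and so $\phi_C=1$.

Under the tilted law, $(h_j^S)$ is a Brownian motion $\beta$ observed at the times $a_1+\dots+a_j$. Let $\omega=\pi/(\alpha\log n)$. Stop the martingale $\cos(\omega\beta_t)e^{\omega^2t/2}$ when $|\beta_t|$ reaches $\frac\alpha2\log n$. This shows that the walk stays in the strip with probability at least $e^{-\omega^2\sum_ja_j/2}$. On that event the subprobability density of $h_k^S$ is even, and it is log-concave by Pr\'ekopa's theorem. Its support has length at most $\log n$, so at least a fraction $1/\log n$ of its mass lies in $[-\frac12,\frac12]$. By \eqref{eq:trace},
\[
\E\big[e^{D_C^S/2}\one_{\mathcal D}\big]\ge\frac{\tr T^k_{1+4\omega^2}}{\log n}\ge\frac{\|T_{1+4\omega^2}\|^k}{\log n}.
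\]
There are $(1+o(1))n^k/k$ cycles of length $k$, and $f_k=n^{o(1)}$. Parts (b) and (c) of Lemma~\ref{lem:edge} now give
\[
\nu\gtrsim\frac1{k\log n}\exp\Big(\frac{\epsilon k}{3\log n}\Big)-o(1)\to\infty .
\]
This proves the proposition. \qed

\section{Proof of Lemmas}

\subsection{Proof of Lemma~\ref{lem:post}}

(a) Fix $F$, and let $Y$ be the average of $L(\pi)/L_F$ over the $(n-|F|)!$ permutations that fix $F$ pointwise. It depends only on the features outside $F$ and the edges not contained in $F$. For these data, $Y$ is the density relative to $\Q$ of the model in which $\pi^*$ is uniform among those permutations. By symmetry, $Y$ has the same law in that model as under $\pi^*=\id$. Thus $\P[Y\le x]=\E_\Q[Y\one\{Y\le x\}]\le x$. Take $x=1/n$ for $F=\emptyset$. Then take $x=e^{-n}$ and a union bound over all $2^n$ sets.

(b) For a pair $(a,b)$ of standard normals with correlation $\varrho$, let $X,X'$ be the standardized versions of $a+b$ and $a-b$. They are independent, and
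\begin{equation}\label{eq:chisq}
\log\ell_\varrho(a,b)=\frac12\log\frac1{1-\varrho^2}+\frac\varrho2(X^2-X'^2).
\end{equation}
This has variance $\varrho^2$. By Lemma~\ref{lem:HW}, a sum of independent terms of this kind with variance $v$ is within $O(\sqrt{vx}+x)$ of its mean with probability at least $1-2e^{-x}$.

Apply this with $x=n\,\ent(t)+2\log n$, separately to the edge part and the vertex part. Use $\log L_F$ if $t\le\frac12$, and $\log L_{[n]}-\log L_F$ if $t>\frac12$. The variances are at most $n\bar t\,\sE$ and $n\bar t\sigma^2$, and this $x$ permits a union bound over $F$. Both parts of $\log L_{[n]}$ have variance $O(n\log n)$, so they are within $n\varepsilon_n$ of their means with high probability. The two parts of $\log L_F$ have means $nt^2\sE/4+O(\log n)$ and $nt\sV/2$. Both statements follow.

(c) Let $\per_F=\sum_\pi\prod_{u\notin F}\ell_r(\bm x_u,\bm y_{\pi(u)})$, where $\pi$ runs over the permutations whose set of fixed points is $F$. Such a $\pi$ permutes the edges not contained in $F$. By Mehler's expansion, an orbit of length $j$ has $\E\prod_e\ell_\rho(A_e,B_{\pi(e)})=\sum_{i\ge0}\rho^{2ij}=(1-\rho^{2j})^{-1}$, as in the orbit method of \cite{WXY22}. At most $n/2$ of these orbits have length one. Given the features, the mean of $Z_F/L_F$ is therefore at most
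\[
\per_F\,(1-\rho^2)^{-n/2}(1-\rho^4)^{-n^2}=\per_F\,e^{O(\log^2n)}.
\]
By Markov's inequality and a union bound, with high probability
\[
Z_F/L_F\le\per_F\tbinom n{|F|}e^{\log^3n}\quad\text{for all }F.
\]
With probability at least $1-1/M$ we have $\sum_{u\ne v}\ell_r(\bm x_u,\bm y_v)\le Mn^2$. Bounding $\per_F$ by the product of its row sums and using the AM--GM inequality gives $\per_F\le(Mn/(1-t))^{n-|F|}$. This proves the first claim.

For the second claim, fix $q$ and split $[n]$ into blocks $U_1,\dots,U_q$ of sizes $n/q+O(1)$. Put
\[
c_{iv}=\frac1{|U_i|}\sum_{u\in U_i\setminus\{v\}}\ell_r(\bm x_u,\bm y_v),\qquad X_0=\sqrt{ne^{\sV/2}}=o(n).
\]
The terms larger than $X_0$ contribute at most $\P[\ell_r(\bm x_u,\bm y_u)>X_0]$ to the mean of $c_{iv}$. This is $o(1)$ by Chebyshev's inequality. Given $\bm y_v$, the remaining terms contribute a variable with mean at most $1$ and variance at most $X_0/|U_i|=o(1)$. So $\E(c_{iv}-1)_+\to0$, and with high probability $\sum_v(c_{iv}-1)_+\le n/q$ for every $i$.

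Now build $\pi$ one block at a time. When block $i$ is reached, at most $\sum_{j\ge i}|U_j|$ images are still available. The sum of $c_{iv}$ over them is at most $n\alpha_i$, where $\alpha_i=(q-i+3)/q$. Let $k_i=|U_i\setminus F|$. By AM--GM, the total weight of the choices for this block is at most
\[
\Big(\frac{|U_i|\,n\alpha_i}{k_i}\Big)^{k_i}\le n^{k_i}\alpha_i^{|U_i|}(eq)^{|U_i\cap F|}.
\]
Hence $\frac1n\log\per_F\le(1-t)\log n+\frac1q\sum_i\log\alpha_i+t\log(eq)+o(1)$. As $q\to\infty$, $\frac1q\sum_i\log\alpha_i\to-1$. Choose $q$ large in terms of $\eta$. \qed

\subsection{Proof of Lemma~\ref{lem:linear}}

Fix $\pi$ and let $S$ be the set of vertices it moves. In the difference to be bounded, the feature terms cancel, and so do the terms from edges with an end outside $S$. What remains is a sum of $O(k^2)$ terms $\pm\log\ell_\rho(A_e,B_{e'})$ with $e,e'\subseteq S$. Each edge weight occurs in $O(1)$ of them. Up to a constant, this sum is a quadratic form whose matrix has Frobenius norm $O(\rho k)$ and operator norm $O(\rho)$. The mean of the sum is $O(\rho^2k^2)$. Apply Lemma~\ref{lem:HW} with $x=2k\log n$, and take a union bound over the at most $n^k$ permutations for each $k$. The difference is then at most a constant times
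\[
k\big(\rho^2k+\rho\sqrt{k\log n}+\rho\log n\big)\lesssim k\log^{-4}n .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:short}}

(a) We have $s_r(1)=s$, so $b_k(r,1)=(\frac{1+s}2)^{-k}(1-\theta^k)^{-1}$. Similarly, $\log b_k(\rho,1)=-k\rho^2/4+O(k\rho^4)$, and $\sE=n\rho^2+O(n\rho^4)$. Substitute these in \eqref{eq:trace} and in the formula for $\|T_1\|$.

(b) Given the $\bm z_u$, $D_C^S$ has law $N(-a/2,a)$ with $a=\sum_ja_j$. Craig's formula
\[
\Phi(-\sqrt a/2)=\frac1\pi\int_0^\infty e^{-(1+x^2)a/8}\frac{dx}{1+x^2}
\]
and \eqref{eq:trace} identify $\Lambda_k$ as claimed. Let $\cI'=\sum_i\varrho_i^2\sim\cI$. By \eqref{eq:trace},
\[
G(x):=\frac{\tr T_{1+x^2}^k}{\tr T_1^k}=\prod_i\prod_{j=1}^k\Big(1+\frac{x^2\varrho_i^2\sin^2(\pi j/k)}{1-\varrho_i^2\cos^2(\pi j/k)}\Big)^{-1/2}.
\]
Since $\sum_j\sin^2(\pi j/k)=k/2$, we get
\begin{equation}\label{eq:G}
G(x)\le e^{-k\cI'\min(x^2,1)/8},\qquad G(x)\le(1+k\cI'x^2/2)^{-1/2}.
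\end{equation}
The first bound gives $\int_0^\infty G(x)(1+x^2)^{-1}dx\lesssim(k\cI)^{-1/2}$, and hence the bound on $\Lambda_k$.

For $k=2$ we have $G(x)=\prod_i(1+x^2\varrho_i^2)^{-1/2}\ge e^{-\cI'x^2/2}$. So the integral has order $\cI^{-1/2}$. If $\cI\to\infty$, substituting $x=y/\sqrt{\cI}$ and using dominated convergence shows that it is asymptotic to $\sqrt{\pi/(2\cI)}$. Now use \eqref{eq:fk}.

(c) Given the $\bm z_u$, the probability is at most $e^{\epsilon/2}e^{-a/8}\,\P[|N(0,a)|\le\epsilon]$. The last factor is $O(\sqrt\epsilon+e^{-a/(8\epsilon)})$, as one sees by separating the cases $a>\epsilon$ and $a\le\epsilon$. Take expectations, and use the second bound in \eqref{eq:G} with $x^2=1/\epsilon$. \qed

\subsection{Proof of Lemma~\ref{lem:edge}}

(a) The expectation factors over coordinates. Let $\mathrm{Adj}$ and $\mathrm{Deg}$ be the adjacency and degree matrices with weights $t_e$. A coordinate with correlation $\varrho$ contributes
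\[
\mathcal M_\varrho(t)=(1-\varrho^2)^{-\sum_et_e/2}(\det P)^{-1/2},\qquad P=I+\frac{\varrho^2\,\mathrm{Deg}-\varrho\,\mathrm{Adj}}{1-\varrho^2}.
\]
Since $\pm\mathrm{Adj}\preceq\mathrm{Deg}\preceq\frac32I$, the eigenvalues of $P$ lie in $[\frac14,\frac3{2(1-\varrho)}]$. By \eqref{eq:R} and $n\rho^4=o(1)$, it suffices to prove the formula for one coordinate, with $\varrho^2$ in place of $\cI$ and error $O(\log\frac1{1-\varrho^4})$.

For small $\varrho$, we have $P^{-1}=I+\varrho\,\mathrm{Adj}+\varrho^2(\mathrm{Adj}^2-\mathrm{Deg})+O(\varrho^3)$ in operator norm. If $e=uv$, then $(\mathrm{Adj}^2)_{uv}=0$ because the graph is bipartite. Hence
\[
\frac{\partial\log\mathcal M_\varrho}{\partial t_e}=\frac12\log\frac1{1-\varrho^2}+\frac{2\varrho(P^{-1})_{uv}-\varrho^2\big((P^{-1})_{uu}+(P^{-1})_{vv}\big)}{2(1-\varrho^2)}=\varrho^2\big(t_e-\tfrac12\big)+O(\varrho^4).
\]
Integrate over $t_e$. For $\varrho$ bounded away from $0$, note that changing $t_e$ perturbs $P$ by a matrix of rank at most two. By interlacing, $\log\det P$ changes by at most $2\log\frac6{1-\varrho}$. All terms of the formula are then within the permitted error.

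(b) Changing measure to $\Q$ turns the weight $e^{D_C^S/2}$ into $\prod_e\ell_e^{1/2}$. The product runs over the $2k$ edges $\bm z_{v_j}\bm z'_{v_j}$ and $\bm z_{v_{j-1}}\bm z'_{v_j}$, and its mean is $\tr T_1^k$. Change the exponent of the chosen edge to $\frac12\pm\frac\eta8$. By (a) and Markov's inequality, the expectation in question is at most
\[
2\exp\Big(\frac{\cI\eta^2}{128}-\frac{\eta^2\log n}{16}+O(\log\log n)\Big)\tr T_1^k=n^{-\eta^2/32+o(1)}\tr T_1^k .
\]

(c) For $1\le\lambda\le1+o(1)$, \eqref{eq:R} gives
\[
-\frac{d}{d\lambda}\log\|T_\lambda\|=\frac1{2\lambda}\sum_i\Big(1-\frac1{s_{\varrho_i}(\lambda)}\Big)=(1+o(1))\frac{\cI}4+O\Big(\sum_i\varrho_i^4\Big)=(1+o(1))\log n .
\]
Together with Lemma~\ref{lem:short}(a), this proves the first claim. Next, $\tr T_\lambda^k/\|T_\lambda\|^k=\prod_i(1-\theta_i^k)^{-1}$, where $\theta_i=(s_{\varrho_i}(\lambda)-1)/(s_{\varrho_i}(\lambda)+1)$. For a feature coordinate, $\theta_i\le\lambda\theta$ and $1-\theta_i\ge(1-\theta)/\sqrt\lambda$. From $(1-\theta^2)^{-d}\lesssim\sqrt{\log n}$ we thus get $\sum_i\theta_i^2\lesssim\log\log n$ and $1-\theta_i\gtrsim\log^{-1/2}n$ for all $i$. So $\sum_i\theta_i^k=o(1)$ for $k\ge\log n$. \qed

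\subsection{Proof of Lemma~\ref{lem:confine}}

We omit the superscript $S$, condition on the $\bm z_u$ and work under the tilted law. The pairs $(\xi_j,W_{v_jv_j})$ are independent. Call step $j$ \emph{irregular} if $|\xi_j|>\eta\log n$ or $W_{v_jv_j}>\eta\log n$. Let $q_j=q(\bm z_{v_{j-1}},\bm z_{v_j})$ be the probability of this, and let $\one_j$ be the indicator of the two constraints at index $j$.

Let $\mathcal J=[y-\eta\log n,\ y+(1+2\eta)\log n]$, and let $y_0$ be its midpoint. Define $\psi(h)=\cos(\omega(h-y_0))$ for $h\in\mathcal J$, and $\psi(h)=2$ otherwise. Then $\psi\ge\kappa$ for some $\kappa=\kappa(\eta)>0$. The cosine is nonnegative within distance $\eta\log n$ of $\mathcal J$. Also, a regular step with $\one_j=1$ ends in $\mathcal J$. We claim that, for a constant $K=K(\eta)$,
\begin{equation}\label{eq:super}
\tilde\E[\psi(h_j)\one_j\mid h_{j-1}]\le\psi(h_{j-1})\big(e^{-\omega^2a_j/2}+Kq_j\big),
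\end{equation}
where $\tilde\E$ is the tilted expectation.

If $h_{j-1}\in\mathcal J$, then $\psi(h_j)\one_j\le\cos(\omega(h_j-y_0))+3\cdot\one\{\text{irregular}\}$. Since $\xi_j\sim N(0,a_j)$, the cosine has conditional mean $\psi(h_{j-1})e^{-\omega^2a_j/2}$. This gives \eqref{eq:super} for $K\ge3/\kappa$.

If $h_{j-1}\notin\mathcal J$, the left side is at most $1+q_j$, and $\psi(h_{j-1})=2$. This suffices when $e^{-\omega^2a_j/2}\ge\frac12$. Otherwise $\sqrt{a_j}\gtrsim\log n$, so $q_j$ is bounded below and a large $K$ works.

Iterating \eqref{eq:super}, the tilted probability of all the constraints is at most $\frac2\kappa\prod_j(e^{-\omega^2a_j/2}+Kq_j)$. Multiplying by $\prod_je^{-a_j/8}$ gives the lemma with $U=Ke^{-a/8}q$. Finally, an irregular step has a weight larger than $\frac\eta2\log n$ in absolute value. Lemma~\ref{lem:edge}(b) for a cycle of length $2$ gives
\[
\|U\|_{\rm HS}^2\le K^2\,\E[e^{-a/4}q]\lesssim n^{-\eta^2/40}\tr T_1^2=n^{-2-\eta^2/40+o(1)} .
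\]
This proves the bound on $U$. \qed

\subsection{Proof of Lemma~\ref{lem:poisson}}

In both cases $\sum_{k\in\mathcal K}f_k=n^{o(1)}$ by \eqref{eq:fk}. Markov's inequality and Lemma~\ref{lem:short}(a) give $\P[D_C^S\ge-2]\lesssim n^{-|C|}f_{|C|}$ for every $S\supseteq C$ with $|S|\le2N$. In particular $\nu\le n^{o(1)}$.

Realize the marks with independent uniform variables. The mark of $C$ depends only on its uniform variable, the features of its vertices and the edges that meet it, in both graphs. Resample these variables from their law given that $C$ is marked, and apply Lemma~\ref{lem:stein} to this coupling.

Let $C'$ be disjoint from $C$, and put $S=C\cup C'$. The weights $W^S$ of $C'$ are not resampled. So $\phi_{C'}$ changes by at most $n^{-1/4}$, and it changes only if $D^S_{C'}\ge-2$. Disjoint pairs thus contribute $n^{-1/4+o(1)}$ in total. Intersecting pairs contribute at most
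\[
\sum_{C\cap C'\ne\emptyset}\E\phi_C\,\E\phi_{C'}+\sum_{C\cap C'\ne\emptyset,\ C\ne C'}\E[\phi_C\phi_{C'}].
\]
By symmetry, the first sum is at most $\nu^2(\max\mathcal K)^2/n=o(1)$. It remains to bound the second. For each of its terms, let $S$ be the union of the two vertex sets.

\paragraph{Case (a)}
Here $|S|=3$. Let $\Pi$ be $\frac15I$ plus $\frac25$ times the sum of the two transposition matrices. It is doubly stochastic, and $\|\Pi\|_F^2=\frac75$. A Gaussian integral gives
\[
\E e^{\frac25(D_C^S+D_{C'}^S)}=\E_\Q\prod_{u,v\in S}\ell(\bm z_u,\bm z'_v)^{\Pi_{uv}}=\prod_i\frac{(1-\varrho_i^2)^{3/2}}{\det(I-\varrho_i^2\Pi\Pi^\top)^{1/2}}\le\prod_i(1-\varrho_i^2)^{4/5}.
\]
The inequality uses $1-\varrho^2x\ge(1-\varrho^2)^x$ for $0\le x\le1$. By \eqref{S}, the right side is $n^{-16/5+o(1)}$. It bounds $\E[\phi_C\phi_{C'}]$ up to a constant, and there are at most $n^3$ pairs.

\paragraph{Case (b)}
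The common vertices and arcs of $C$ and $C'$ form $p\ge1$ disjoint paths, some of which may be single vertices. Let $\mathcal G$ be the bipartite graph with an edge $\bm z_u\bm z'_u$ for each $u\in S$, and an edge $\bm z_u\bm z'_v$ for each arc $u\to v$ of $C$ or $C'$. It is connected and has $2|S|+p$ edges. Exactly $2p$ of its vertices have degree $3$, and the others have degree $2$.

Let $\Sigma$ be the sum of $W^S$ over the edges of the second kind, minus the sum over the edges of the first kind. Then $\Sigma$ equals $D_C^S+D^S_{C'}$ minus the rises of the $p$ common paths. If $\phi_C\phi_{C'}>0$, it follows that $\Sigma\ge-3-p(H+1)$. The density of $\P$ relative to $\Q$ on these vectors is
\[
\prod_{u\in S}\ell(\bm z_u,\bm z'_u)=e^{-\Sigma/2}\prod_{e\in\mathcal G}\ell_e^{1/2}.
\]
Hence $\E[\phi_C\phi_{C'}]\lesssim e^{p(H+1)/2}\,\E_\Q\prod_{e\in\mathcal G}\ell_e^{1/2}$.

Delete, one at a time, the at most $6p$ edges that meet a vertex of degree $3$. By Lemma~\ref{lem:edge}(a), each of them accounts for a factor $e^{-\cI/8}(\log n)^{O(1)}=\|J\|(\log n)^{O(1)}$. What remains is a disjoint union of paths, and a path with $j$ edges contributes $\langle1,J^j1\rangle\le\|J\|^j$. Also $(n\|J\|^2)^{|S|}\le n^{o(1)}$, because $c\le O(1/\log n)$ and $|S|\lesssim\log^{3/2}n$. Therefore
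\[
\E[\phi_C\phi_{C'}]\le n^{-|S|+o(1)}\big(n^{-\eta/2}(\log n)^{O(1)}\big)^p .
\]
A pair is determined by $C$, the ordered list of common paths, the numbers of new vertices between them, and the new vertices. So for given $|S|$ and $p$ there are at most $n^{|S|}(\log n)^{O(p)}$ pairs. Summing over $|S|$ and $p\ge1$ gives $n^{-\eta/2+o(1)}$. \qed

\section{Auxiliary Results}

\begin{lemma}[Hanson--Wright inequality, see \cite{RV13}]\label{lem:HW}
There is a universal constant $K$ with the following property. Let $X$ be a centered Gaussian vector whose covariance has operator norm at most $2$. For every matrix $P$ and every $x>0$, with probability at least $1-2e^{-x}$,
\[
|X^\top PX-\E X^\top PX|\le K\big(\|P\|_F\sqrt x+\|P\|\,x\big).
\]
\end{lemma}

\begin{lemma}[Stein--Chen coupling bound, {\cite[Theorem 1.B]{BHJ92}}]\label{lem:stein}
Let $X=\sum_\alpha I_\alpha$ be a finite sum of indicators. For each $\alpha$, let $X_\alpha$ be defined on the same probability space, so that $1+X_\alpha$ has the law of $X$ given $I_\alpha=1$. Then the total variation distance between $X$ and a Poisson variable with mean $\E X$ is at most $\sum_\alpha\E I_\alpha\,\E|X-X_\alpha|$.
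\end{lemma}

\end{document}
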